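# Sharp limits on the gain of a quantum gas coupled to a quantized light field

Claude

*Autonomous unpublished manuscript*

A condensate that scatters pump photons into a ring cavity is an atom-photon parametric amplifier, whose gain is known from a linearized three-mode model. We determine the largest gain that any equilibrium gas can have in this geometry, without linearization or a mean-field approximation. The atom number, trap, interactions, quantum statistics and temperature are arbitrary, the cavity may be lossy, and the pump may be modulated and chirped at will. For peak coupling $\chi$ and field decay rate $\kappa$, the photon number is bounded at all times by a multiple of $e^{2\Gamma\tau}$, where $\Gamma^2(\Gamma+\kappa)=2\chi^2$. If the gas has no density modulation at twice the recoil wave vector, the constant $2$ is replaced by $3\sqrt3/4$, and the rate falls further with the stiffness of the gas. All of these rates are sharp. A uniform condensate under a constant pump is optimal among unmodulated gases of equal stiffness, while a modulated gas can exceed its gain. The same rates limit the growth of atom-photon entanglement.

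PACS numbers: 03.75.-b, 42.50.Ct, 42.50.Pq, 42.50.Dv

## I. INTRODUCTION

The most basic property of an amplifier is the rate at which it makes a signal grow. In a parametric amplifier this rate also sets how fast vacuum fluctuations turn into entangled pairs. When the nonlinear medium is an ultracold gas, nearly all of its properties are adjustable. One can shape the trap, tune the collisions, replace bosons by fermions, or program the amplitude and frequency of the pump. It is therefore natural to ask how much gain this freedom can buy.

The system considered here is that of Moore, Zobay and Meystre [1]. Atoms driven by a far-detuned pump scatter light into one mode of a ring cavity, called the probe. The two fields push the atoms into a density grating, which scatters more light. For a condensate, linearization about the initial state gives an exponential instability, whose rate at strong coupling is approximately $\sqrt3(\chi/2)^{2/3}$. For a strongly correlated gas, a depleted condensate or a general pump waveform, no comparable solution is available.

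The feedback loop can nevertheless be bounded. The probe grows only as fast as the grating allows. The grating grows only as fast as the atomic current allows. A gas that starts in equilibrium can carry a current only if the light has supplied the necessary energy. We turn these three statements into an inequality for the exact many-body dynamics, and show that it loses nothing in the exponent.

The approximate rate of Ref. [1] thereby becomes an exact upper limit for every equilibrium gas without a pre-existing grating. More precisely, the three-mode growth rate, maximized over detuning, is the limit for all such gases of a given stiffness, at every coupling strength and cavity loss. A gas carrying a grating of half the optical-potential period can amplify faster. In a lossless cavity the rate can rise by a factor approaching $2/\sqrt3$, and no further.

Section II reviews earlier work and Sec. III defines the model. Section IV recovers the three-mode equations with an error estimate and defines the limiting rates. Section V derives the inequality between energy and current. The main result, Eqs. (31) and (32), is obtained in Sec. VI and shown to be sharp in Sec. VII. Section VIII treats entanglement, and Sec. IX discusses consequences and limitations. Two estimates are derived in the appendices.

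## II. BACKGROUND

The instability is that of the collective atomic recoil laser of Bonifacio and coworkers [2]. Its quantum optics was developed in Refs. [1,3]. Later work treated the nonlinear mean-field dynamics with cavity loss [4] and the entanglement of the linearized model with and without dissipation [5]. The instability has been observed with ultracold atoms in a ring cavity [6]. For the related quantum free-electron laser, saturation has been studied in the regime of two resonant momentum states [7]. These calculations concern particular media and particular pumps.

That amplification does not require Bose statistics was pointed out in Ref. [8]. The closest precedent for a gain independent of the medium is the work of Zwettler *et al.* and Marijanović *et al.* [9] on Fermi gases in a cavity. They found a growth rate insensitive to contact interactions, and showed in a linearized analysis that its strong-pump behavior is constrained by the $f$-sum rule. That sum rule also underlies the present work. What is added here is a sharp bound on the full quantum evolution, for all times and all pump waveforms. The many-body decay bounds of Ref. [10] concern a different quantity, the largest instantaneous emission rate.

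Several of our tools are borrowed. Free-energy bounds on growth rates are known in plasma physics [11], and the method is an instance of the storage functions of control theory [12]. The energy-current inequality combines the gauge argument behind Bloch's theorem on persistent currents [13] with the passivity of equilibrium states, corrected for information held by a second system [14]. We also use Moreau's envelope of a function [15] and the Duhamel argument by which linear instability is extended to nonlinear equations [16]. The relation between instability and entanglement growth for quadratic Hamiltonians is treated in Ref. [17].

## III. THE BASIC MODEL

Let $\mathbf K$ be the difference between the probe and pump wave vectors. Lengths are measured in units of $1/K$, the time $\tau$ in inverse recoil frequencies, and energies and temperatures in recoil energies. After elimination of the excited state, as in Ref. [1], the Hamiltonian of $N$ atoms and the probe is

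$$H=H_A-\delta(\tau)\,n+F,\qquad F=\chi f(\tau)\,aB^*+\mathrm{H.c.},\tag{1}$$

where $n=a^\dagger a$, $B=B_1$, and

$$H_A=-\nabla^2+W,\qquad B_k=\frac1{\sqrt N}\sum_{j=1}^Ne^{-ik\theta_j}.\tag{2}$$

Here $\theta_j$ is the coordinate of atom $j$ along $\mathbf K$, and $\nabla$ is the gradient in all atomic coordinates. The constant $\chi>0$ is the collective coupling of Ref. [1] at peak pump intensity. The real detuning $\delta$ and the complex envelope $f$ are arbitrary piecewise continuous functions, with $|f|\le1$.

The potential $W$ contains the trap and the interactions. It is time independent and bounded below, and may include hard cores or act on internal states. The atoms may be bosons, fermions, distinguishable particles or a mixture. Cavity loss is described by

$$\dot\rho=-i[H,\rho]+\kappa(2a\rho a^\dagger-n\rho-\rho n),\qquad\kappa\ge0.\tag{3}$$

We need only one property of $H_A$. For a real, periodic, permutation-symmetric Lipschitz function $\Phi(\theta)$,

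$$e^{-i\Phi}H_Ae^{i\Phi}=H_A+J[\Phi]+|\nabla\Phi|^2,\qquad J[\Phi]=i[H_A,\Phi],\tag{4}$$

as quadratic forms. This operator version of the $f$-sum rule holds because $W$ commutes with $\Phi$.

The initial state is a product of an atomic state $\rho_A$ of finite energy and any probe state with finite mean photon number $n_0$. We write $s_k=\mathrm{Tr}\,\rho_A|B_k|^2$ for the static structure factor at $k\mathbf K$, including its elastic part. For two parameters $T\ge0$ and $\nu\ge0$ we define

$$\begin{aligned}\mathcal F_\nu&=\inf_\sigma\Big\{\mathrm{Tr}\,\sigma\big(H_A-\tfrac12\nu^2|B|^2\big)-TS(\sigma)\Big\},\\ \Delta&=\mathrm{Tr}\,\rho_AH_A-TS(\rho_A)-\mathcal F_\nu\ \ge0.\end{aligned}\tag{5}$$

The infimum runs over atomic states, and $S$ is the von Neumann entropy. If $T>0$ the partition function is assumed finite, so that states of finite energy have finite entropy.

For a ground state, or a thermal state at temperature $T$, one has $\Delta=0$ at $\nu=0$. A gas that resists forming a grating keeps $\Delta$ bounded as $N\to\infty$ also for some $\nu>0$. We then say that it has stiffness $\nu$. The initial state will enter our bounds only through $s_2$ and

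$$\Sigma=1+n_0+s_1+\Delta+T\ln(2+T).\tag{6}$$

Unless stated otherwise, $C$ denotes a constant that depends only on $\chi$, $\kappa$ and $\nu$, and may change from line to line.

## IV. LINEARIZED THREE-MODE MODEL

Our reference system consists of bosons with $2\pi$-periodic wave functions, all initially at momentum $p=0$, with

$$H_A=\sum_jp_j^2+\beta|B|^2,\qquad\nu^2=1+2\beta\ge0.\tag{7}$$

This retains every momentum side mode, together with the Fourier component of the collisions that enters the linear theory of Ref. [1]. Let $c_k$ annihilate an atom of momentum $k$, and let $\mathcal N=N-c_0^\dagger c_0\le\sum_jp_j^2$.

To find the stiffness, write $B=X^\dagger+Y$, where

$$X=N^{-1/2}\sum_{k\le-1}c_{k+1}^\dagger c_k,\qquad Y=N^{-1/2}\sum_{k\ge1}c_{k-1}^\dagger c_k.$$

The Cauchy-Schwarz inequality for the sum over atoms gives $X^\dagger X+Y^\dagger Y\le\mathcal N$. Also $[X,X^\dagger]=c_0^\dagger c_0/N\le1$. Hence

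$$|B|^2\le2XX^\dagger+2Y^\dagger Y\le2\mathcal N+2.\tag{8}$$

At $T=0$ this gives $\mathcal F_\nu\ge-1$ and $\Delta\le1+\beta$. The condensate thus has stiffness $\nu$, and $s_1=s_2=1$.

Now take $f=1$ and constant $\delta$, and set $b_-=c_{-1}^\dagger c_0/\sqrt N$ and $b_+=c_0^\dagger c_1/\sqrt N$. The commutators

$$[B^*,b_-]=\frac{c_0^\dagger c_0-c_{-1}^\dagger c_{-1}}N,\qquad[B,b_-]=\frac{c_{-2}^\dagger c_0-c_{-1}^\dagger c_1}N$$

differ from $1$ and $0$ by operators $\mathcal R$ with $\mathcal R^\dagger\mathcal R+\mathcal R\mathcal R^\dagger\le C(\mathcal N+1)/N$. The same holds for $b_+$, with $-1$ in place of $1$. Furthermore $|\langle B-b_--b_+\rangle|\le\langle\mathcal N\rangle/\sqrt N$. By Eq. (8) and the Cauchy-Schwarz inequality, the exact means $\mathbf x=(\langle a\rangle,\langle b_-\rangle,\langle b_+\rangle)^T$ therefore obey

$$\dot{\mathbf x}=i\mathbf M\mathbf x+O\!\left(\frac{\langle n+\mathcal N+1\rangle}{\sqrt N}\right),\qquad\mathbf M=\begin{pmatrix}\delta+i\kappa&-\chi&-\chi\\ \chi&1+\beta&\beta\\ -\chi&-\beta&-1-\beta\end{pmatrix}.\tag{9}$$

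For $\kappa=0$ this is the matrix of Ref. [1]. The eigenvalues of $i\mathbf M$ are the roots of

$$P(\lambda)=(\lambda+\kappa-i\delta)(\lambda^2+\nu^2)-2i\chi^2.\tag{10}$$

At most one root, counted with multiplicity, has positive real part. Indeed, along the linear flow the form $|x_a|^2-|x_-|^2+|x_+|^2$ has derivative $-2\kappa|x_a|^2$. It is therefore nonpositive on solutions that vanish as $\tau\to-\infty$, and it has only one negative direction.

We define the rate $\Gamma_\nu>0$, together with a number $0<r\le1/\sqrt3$, by

$$\nu^2=\Gamma_\nu^2\,\frac{(1+r^2)(1-3r^2)}{4r^2},\qquad\chi^2=\Gamma_\nu^2(\Gamma_\nu+\kappa)\,\frac{1-r^4}{2r}.\tag{11}$$

The solution exists and is unique. For $\nu=0$ we have $r=1/\sqrt3$. For $\nu>0$ the first equation makes $\Gamma_\nu$ increase from $0$ to $\infty$ with $r$, while $\Gamma_\nu(1-r^4)/(2r)=\nu(1-r^2)\sqrt{(1+r^2)/(1-3r^2)}$ increases from $\nu$.

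Consider the values

$$\delta=\Gamma_\nu\frac{1-3r^2}{2r}-r\kappa,\qquad\lambda=\Gamma_\nu\Big(1+i\,\frac{1-r^2}{2r}\Big).\tag{12}$$

The two factors in Eq. (10) are then $(\Gamma_\nu+\kappa)(1+ir)$ and $\Gamma_\nu^2(1-r^2)(r+i)/r$, whose product is $2i\chi^2$. Thus $\Gamma_\nu$ is the three-mode growth rate at this detuning. Equation (11) also gives

$$\Gamma_\nu^2(\Gamma_\nu+\kappa)\le\frac{3\sqrt3}4\chi^2,\qquad\nu\,\Gamma_\nu(\Gamma_\nu+\kappa)\le\chi^2.\tag{13}$$

The first relation is an equality at $\nu=0$, so $\Gamma_0=\sqrt3(\chi/2)^{2/3}$ in a lossless cavity. We shall also need the larger rate $\Gamma_*>0$ defined by

$$\Gamma_*^2(\Gamma_*+\kappa)=2\chi^2.\tag{14}$$

## V. ENERGY-CURRENT INEQUALITY

We return to an arbitrary gas. It is convenient to represent the probe by coherent states $|z\rangle$. For an atomic operator $\phi(z)$ let

$$\mathrm{Op}[\phi]=\int\frac{d^2z}\pi\,|z\rangle\langle z|\otimes\phi(z),\tag{15}$$

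so that $\mathrm{Op}[z]=a$ and $\mathrm{Op}[|z|^2]=n+1$.

We first study an auxiliary evolution in which the probe amplitude seen by the atoms is clipped. Fix a rate $\Gamma>0$, a final time $\tau_f$ and a level $L_f>0$. For $0\le\tau\le\tau_f$ put

$$\begin{gathered}L=L_fe^{-\Gamma(\tau_f-\tau)},\qquad g(z)=z\min\big(1,\sqrt L/|z|\big),\\ w=\chi fg(z),\qquad F_z=2\,\mathrm{Re}(w^*B).\end{gathered}\tag{16}$$

Let $\rho_c$ solve Eq. (3), from the same initial state, with $F$ replaced by $F_c=\mathrm{Op}[F_z]$. We abbreviate $\langle\phi\rangle_c=\mathrm{Tr}\,\rho_c\mathrm{Op}[\phi]$. The operator $F_c$ is bounded, also on the form domains of $H_A$ and $n$. Its Dyson series therefore keeps the energy and photon number finite, and the balance equations below hold for almost every $\tau$.

Set $E=\langle H_A\rangle_c-\mathrm{Tr}\,\rho_AH_A+\Delta$ and $m=\langle|z|^2\rangle_c$. Since $\mathrm{Op}[g]$ lowers $n$ by one,

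$$\dot E=-\langle J[F_z]\rangle_c,\qquad\dot m=2\langle\mathrm{Re}[(iw)^*B]\rangle_c-2\kappa m+2\kappa.\tag{17}$$

Write $\langle z|\rho_c|z\rangle=Q(z)\sigma_z$, where $\sigma_z$ is a normalized atomic state. Conditioning on the probe can lower the atomic entropy, but only by a little. Appendix A shows that, for $T>0$,

$$\int\frac{d^2z}\pi\,Q\,S(\sigma_z)\ge S(\rho_A)-\ell,\qquad\ell=1+2\kappa\tau+\ln m.\tag{18}$$

Now let $\Phi_z$ be any family of functions allowed in Eq. (4), with uniformly bounded gradients. For each $z$, use $e^{-i\Phi_z/2\Gamma}\sigma_ze^{i\Phi_z/2\Gamma}$ as a trial state in Eq. (5). The transformation changes neither the entropy nor $|B|^2$. Averaging over $z$ and using Eqs. (4) and (18), we obtain

$$\langle J[\Phi_z]\rangle_c\le2\Gamma(E+T\ell)-\Gamma\nu^2\langle|B|^2\rangle_c+\frac1{2\Gamma}\langle|\nabla\Phi_z|^2\rangle_c.\tag{19}$$

This is the energy-current inequality. It holds however strongly the atoms are correlated with each other and with the light. The choice $\Phi_z=0$ shows that $E+T\ell\ge0$.

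The clipping is removed by the following estimate, derived in Appendix B. Suppose that $m+\langle|B|^2\rangle_c\le Ze^{2\Gamma\tau}$ on $[0,\tau_f]$. Let $O$ be a function of $n$ and the positions, with $0\le O\le O_{\max}$. Then at time $\tau_f$,

$$(\mathrm{Tr}\,\rho O)^{1/2}\le(\mathrm{Tr}\,\rho_cO)^{1/2}+C\,(O_{\max}Z/L_f)^{1/2}e^{\Gamma\tau_f}.\tag{20}$$

In every application below, $\Gamma$ is determined by $\chi$, $\kappa$ and $\nu$.

## VI. LIMITS ON THE EXPONENTIAL INSTABILITY

We look for a combination of atomic energy, grating strength and photon number that grows no faster than $e^{2\Gamma\tau}$. For complex $y$, define the real vector $\mathbf v(y)=\nabla\,\mathrm{Re}(y^*B)$. It is real-linear in $y$, with components $N^{-1/2}\mathrm{Im}(y^*e^{-i\theta_j})$, so that

$$|\mathbf v(y)|^2=\tfrac12|y|^2-\tfrac12\mathrm{Re}\big(y^{*2}B_2/\sqrt N\big)\le|y|^2.\tag{21}$$

For positive weights $u<\Gamma^2$ and $h$ we use the abbreviations

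$$d=2u(\Gamma-u/\Gamma)>0,\qquad\mu=ih-2u/\Gamma.$$

### A. An explicit bound

The simplest version of the argument gives an explicit constant but not the best exponent. Take $T=\nu=0$ and $V=E+u\langle|B|^2\rangle_c+hm$. Apply Eq. (19) to $\Phi_z=u|B|^2-F_z$, whose gradient is $2\mathbf v(uB-w)$. Equations (17) and (21) give

$$\dot V-2\Gamma V\le\Big\langle-d|B|^2+2\,\mathrm{Re}[(\mu w)^*B]+\frac2\Gamma|w|^2\Big\rangle_c-2(\Gamma+\kappa)hm+2\kappa h.$$

The average is at most $(|\mu|^2/d+2/\Gamma)\chi^2m$. With $u=\Gamma^2/3$ and $h=2\Gamma/\sqrt3$ this equals $6\chi^2m/\Gamma$. The terms in $m$ then cancel if $\Gamma^2(\Gamma+\kappa)=3\sqrt3\chi^2/2$.

We integrate and use $hm\le V$. Applying Eq. (20) to $O=\min(n,k)$, and letting first $L_f$ and then $k$ tend to infinity, gives for the true dynamics

$$\langle n\rangle+1\le\Big(n_0+1+\frac\kappa\Gamma+\frac{\Gamma s_1}{2\sqrt3}+\frac{\sqrt3\,\Delta}{2\Gamma}\Big)e^{2\Gamma\tau}.\tag{22}$$

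For $\kappa=0$ this rate is about $9\%$ above $\Gamma_*$.

### B. Sharp bounds

The loss arose in Eq. (21), where both quadratures of the grating were allowed their largest mobility at once. To avoid it, we measure a grating by the displacement $\xi\in\mathbb R^N$ needed to undo it:

$$U(\theta,\tau)=\min_\xi\Big[|\xi|^2+e^{2\Gamma\tau}\,\Pi(\theta-\xi)\Big].\tag{23}$$

We take $L_f=N$ and treat two cases together:

(a) $\Gamma=\Gamma_\nu$, $\ \Pi=|B|^2+|B_2|^2$, $\ u=\Gamma^2(1+r^2)/4$, $\ h=\Gamma(1+r^2)/(2r)$;

(b) $\Gamma=\Gamma_*$, $\ \nu=0$, $\ \Pi=|B|^2$, $\ u=\Gamma^2/4$, $\ h=\Gamma$.

The function $U$ is periodic, symmetric and Lipschitz, and $U(\theta,0)\le\Pi(\theta)$. From now on $\xi$ denotes a minimizer at $(\theta,\tau)$. As a function of $(\theta',\tau')$, the expression $|\theta'-\theta+\xi|^2+e^{2\Gamma\tau'}\Pi(\theta-\xi)$ touches $U$ from above at that point. Hence, almost everywhere,

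$$\nabla U=2\xi,\qquad\partial_\tau U=2\Gamma(U-|\xi|^2).\tag{24}$$

From $|B_k(\theta)-B_k(\theta-\xi)|\le k|\xi|$ we get $|B|\le2\sqrt U$, and in case (a) also $|B_2|\le3\sqrt U$. Taylor's formula for $B(\theta-\xi)$ gives

$$B=\xi\cdot\nabla B+R,\qquad|R|\le e^{-\Gamma\tau}\sqrt U+\frac U{2\sqrt N}.\tag{25}$$

To handle the thermal term we use $T\ln m\le\epsilon m+T\ln(T/\epsilon)$ with $\epsilon=\frac h2e^{-\Gamma\tau}$. This yields $T\ell\le\frac h2e^{-\Gamma\tau}m+Ge^{\Gamma\tau}$, where $G=CT\ln(2+T)$. Since $E+T\ell\ge0$, we can define

$$V=E+u\langle U\rangle_c+hm+2Ge^{\Gamma\tau}\ \ge\ u\langle U\rangle_c+\tfrac12hm.\tag{26}$$

Because $U$ commutes with $F_c$, the derivative of $\langle U\rangle_c$ is $\langle J[U]+\partial_\tau U\rangle_c$. We differentiate $V$, use Eqs. (17) and (24), and apply Eq. (19) to $\Phi_z=uU-F_z$. The result is

$$\dot V\le2\Gamma V+\langle\mathcal Q\rangle_c-2(\Gamma+\kappa)hm+\Gamma he^{-\Gamma\tau}m+2\kappa h,\tag{27}$$

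where

$$\mathcal Q=\frac2\Gamma|u\xi-\mathbf v(w)|^2-2\Gamma u|\xi|^2+2h\,\mathrm{Re}[(iw)^*B]-\Gamma\nu^2|B|^2.\tag{28}$$

This is an ordinary function of $z$ and $\theta$, and can be bounded pointwise.

Put $y=\mu w/(2d+\Gamma\nu^2)$, so that $\mu w-\Gamma\nu^2y=2dy$. Insert $-|B|^2\le|y|^2-2\,\mathrm{Re}(y^*B)$ and then Eq. (25). This gives

$$\mathcal Q\le-d|\xi|^2+4d\,\xi\cdot\mathbf v(y)+\frac2\Gamma|\mathbf v(w)|^2+\Gamma\nu^2|y|^2+C|w||R|.$$

The first two terms sum to at most $4d|\mathbf v(y)|^2$. The identity in Eq. (21) now yields

$$\begin{gathered}\mathcal Q\le\Big(A_1+A_2\frac{|B_2|}{\sqrt N}\Big)|w|^2+C|w||R|,\\ A_1=\frac{|\mu|^2}{2d+\Gamma\nu^2}+\frac1\Gamma,\qquad A_2=\left|\frac{2d\mu^2}{(2d+\Gamma\nu^2)^2}+\frac1\Gamma\right|.\end{gathered}\tag{29}$$

We may use either $|w|\le\chi|z|$ or $|w|\le\chi\sqrt L$ for each factor of $w$. With $\varepsilon(\tau)=e^{-\Gamma\tau}+\sqrt{L/N}$, Eqs. (25) and (26) give $\langle|w||R|\rangle_c\le C\varepsilon V$.

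In case (a), Eq. (11) implies $h^2=\nu^2+4u$, while $2u/\Gamma=rh$. Therefore $\mu=h(i-r)$ and $2d+\Gamma\nu^2=\Gamma h^2(1-r^2)$, so that

$$A_1\chi^2=\frac{2\chi^2}{\Gamma(1-r^2)}=2(\Gamma+\kappa)h.$$

The term containing $A_2$ is at most $C\sqrt{L/N}\,|z|\sqrt U$, whose average is at most $C\varepsilon V$.

In case (b) we use only $|B_2|\le\sqrt N$. Here $d=3\Gamma^3/8$ and $\mu=\Gamma(i-\frac12)$, which give $A_1=8/(3\Gamma)$ and $A_2=4/(3\Gamma)$. By Eq. (14),

$$(A_1+A_2)\chi^2=\frac{4\chi^2}\Gamma=2(\Gamma+\kappa)h.$$

In both cases the leading terms in $m$ cancel in Eq. (27), leaving

$$\dot V\le(2\Gamma+C\varepsilon)V+2\kappa h,\qquad\int_0^{\tau_f}\varepsilon\,d\tau\le\frac3\Gamma.\tag{30}$$

By Gronwall's inequality, $m+\langle|B|^2\rangle_c\le Ze^{2\Gamma\tau}$. Here $Z=C(\Sigma+s_2)$ in case (a) and $Z=C\Sigma$ in case (b), independently of $\tau_f$.

We now return to the true dynamics. Both $|B|^2$ and $\min(n,N)$ are bounded by $N=L_f$. Since $\tau_f$ is arbitrary, Eq. (20) bounds their means by $CZe^{2\Gamma\tau}$ at all times.

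It remains to control $q=\langle(n-N)_+\rangle$. Let $p$ be the probability that $n\ge N$, so that $Np\le CZe^{2\Gamma\tau}$. Loss can only lower $q$, and $[a,(n-N)_+]=\mathbf 1_{n\ge N}\,a\,\mathbf 1_{n>N}$. With $|B|\le\sqrt N$ this gives

$$\dot q\le2\chi\sqrt{Np}\,\sqrt{q+Np}\le\Gamma q+CZe^{2\Gamma\tau}.$$

As $q(0)\le n_0$, we find $q\le CZe^{2\Gamma\tau}$.

We have thus proved our main result. *For every $N$, every potential and initial state of Sec. III, every pump waveform with $|f|\le1$, and all $\tau\ge0$, the solution of Eq. (3) satisfies*

$$\boxed{\langle n\rangle+\langle|B|^2\rangle\le C\,(\Sigma+s_2)\,e^{2\Gamma_\nu\tau}}\tag{31}$$

*for each $\nu\ge0$, and also, with $\Sigma$ evaluated at $\nu=0$,*

$$\boxed{\langle n\rangle+\langle|B|^2\rangle\le C\,\Sigma\,e^{2\Gamma_*\tau}.}\tag{32}$$

*The rates are given by Eqs. (11) and (14), and $C$ depends only on $\chi$, $\kappa$ and $\nu$.*

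An equilibrium gas with no grating at $\mathbf K$ has $\Sigma=O(1)$ at $\nu=0$ as $N\to\infty$, and obeys Eq. (32) uniformly in $N$. If it has no grating at $2\mathbf K$ either, then $s_2=O(1)$ and the smaller rate of Eq. (31) applies.

## VII. ATTAINING THE LIMITS

In this section $f=1$, the detuning is constant, and the probe starts in the coherent state $\alpha=1$. Equation (3) gives

$$\frac d{d\tau}\langle H_A+F\rangle=\delta\,\langle i[F,n]\rangle-\kappa\langle F\rangle.\tag{33}$$

Both averages on the right are at most $\chi\langle n+|B|^2\rangle$ in modulus. The energy absorbed by the atoms therefore obeys the same exponential bounds as the photon number, with a constant that also depends on $\delta$.

### A. Uniform condensate

Take the condensate of Eq. (7) at the detuning (12). Since $\mathcal N\le H_A+\frac12|B|^2$, Eqs. (31) and (33) show that the error in Eq. (9) is at most $CN^{-1/2}e^{2\Gamma_\nu\tau}$.

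The root $\lambda$ of Eq. (12) is simple and is the only unstable one. Hence $\|e^{i\mathbf M\tau}\|\le Ce^{\Gamma_\nu\tau}$. The Laplace transform of the element $(e^{i\mathbf M\tau})_{aa}$ is $(s^2+\nu^2)/P(s)$. Duhamel's formula then gives

$$\langle a\rangle=\frac{\lambda^2+\nu^2}{P'(\lambda)}\,e^{\lambda\tau}+O(1+\tau)+O\big(N^{-1/2}e^{2\Gamma_\nu\tau}\big).\tag{34}$$

The coefficient of $e^{\lambda\tau}$ is nonzero, and $\langle n\rangle\ge|\langle a\rangle|^2$. There are consequently constants $c>0$ and $\tau_0$, independent of $N$, such that

$$\langle n\rangle\ge c\,e^{2\Gamma_\nu\tau}\qquad\text{for}\quad\tau_0\le\tau\le\frac{\ln N}{2\Gamma_\nu}-\tau_0.\tag{35}$$

For every $\chi$, $\kappa$ and $\nu$, the bound (31) is thus attained up to a constant factor, until the photon number is of order $N$.

This also solves a time-optimal control problem. Fix a sufficiently small $\epsilon>0$. Over all pump waveforms, the shortest time in which this condensate reaches $\langle n\rangle=\epsilon N$ is

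$$\tau_{\min}=\frac{\ln N}{2\Gamma_\nu}+O(1).\tag{36}$$

No chirp or pulse sequence gains more than a bounded time over the constant pump.

At any other constant detuning, the error in Eq. (9) still vanishes as $N\to\infty$ at fixed $\tau$. The linear solution must then obey Eq. (31). It follows that $\Gamma_\nu$ is the maximum of the three-mode growth rate over $\delta$.

### B. Half-period grating

Let $N$ be even, and take two equal groups of bosons on a line, in different internal states labeled by $\epsilon_j=\pm1$. With $\eta_j=\theta_j-\epsilon_j\pi/2$, choose

$$W=\tfrac14\omega^2x^2+\tfrac14N^2\big(|\eta|^2-x^2\big),\qquad x=N^{-1/2}\sum_j\epsilon_j\eta_j.\tag{37}$$

These harmonic forces hold two tight clouds half a period apart, with a soft relative oscillation of frequency $\omega>0$. Since $\sum_j\epsilon_j=0$, Taylor's formula gives

$$|B+x|\le\frac{|\eta|^2}{2\sqrt N},\qquad|\partial_xB+1|\le\frac{|\eta|}{\sqrt N}.\tag{38}$$

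The atoms start in their Gaussian ground state. There $x$ has variance $1/\omega$, and each of the other $N-1$ normal coordinates has variance $1/N$. Thus $\Delta=0$, and $s_1$ is bounded in $N$.

By Eqs. (32) and (33), the photon number and the absorbed energy $E_{\rm abs}$ are bounded in $N$ on any fixed time interval. So is $\langle|\eta|^2\rangle$, because

$$\tfrac14\omega^2\langle x^2\rangle\le E_{\rm abs}+\tfrac12\omega,\qquad\tfrac14N^2\langle|\eta|^2-x^2\rangle\le E_{\rm abs}+\tfrac12N^2.$$

Up to errors $O(N^{-1/2})$, Eq. (38) therefore reduces the exact equations for the means to

$$\frac{d\langle a\rangle}{d\tau}=(i\delta-\kappa)\langle a\rangle+i\chi\langle x\rangle,\qquad\frac{d^2\langle x\rangle}{d\tau^2}=-\omega^2\langle x\rangle+4\chi\,\mathrm{Re}\langle a\rangle.\tag{39}$$

These are the familiar equations of linearized optomechanics. In the limit $N\to\infty$, the Laplace transform of $\mathrm{Re}\langle a\rangle$ is

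$$\frac{(s+\kappa)(s^2+\omega^2)}{(s^2+\omega^2)[(s+\kappa)^2+\delta^2]+4\chi^2\delta}.$$

For small $\omega$, let $\gamma>0$ solve $(\gamma^2+\omega^2)(\gamma+\kappa)=2\chi^2$, and choose $\delta=-(\gamma+\kappa)$. The transform then has a pole at $s=\gamma$. No bound uniform in $N$ can hold with a rate below $\gamma$. Since $\gamma\to\Gamma_*$ as $\omega\to0$, the exponent in Eq. (32) cannot be lowered.

This example also shows that $s_2$ cannot be dropped from Eq. (31).

## VIII. ATOM-PHOTON ENTANGLEMENT

Let $\mathcal E$ be the entanglement of formation between the atoms and the probe. It equals the entanglement entropy for pure states, and never exceeds the entropy of the probe. The latter is at most $1+\ln(\langle n\rangle+1)$. Equations (31) and (32) therefore imply

$$\mathcal E\le2\Gamma_\nu\tau+\ln[C(\Sigma+s_2)],\qquad\mathcal E\le2\Gamma_*\tau+\ln(C\Sigma).\tag{40}$$

These bounds do not require the state to be Gaussian.

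The first is sharp in a lossless cavity. Take the condensate of Sec. VII A with the probe in vacuum, and label atomic states by their side-mode occupations [18]. Consider vectors with finitely many quanta in finitely many modes. On these, $H$ converges as $N\to\infty$ to the quadratic Hamiltonian obtained by setting $B=c_{-1}^\dagger+c_1$.

Such vectors are analytic for the quadratic Hamiltonian, and so form a core. Convergence of self-adjoint operators on a core of the limit implies strong convergence of their unitary groups [19]. At fixed $\tau$, the state thus converges in norm to that of the three-mode model.

In that model the probe is thermal [1], with mean occupation $\bar n=|(e^{i\mathbf M\tau})_{a-}|^2$. Conservation of $[a,a^\dagger]$ gives $\bar n+1\ge|(e^{i\mathbf M\tau})_{aa}|^2$. A thermal state has entropy at least $\ln(\bar n+1)$, and entropy is lower semicontinuous. Hence

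$$\liminf_{N\to\infty}\mathcal E(\tau)\ge2\Gamma_\nu\tau-C.\tag{41}$$

No unmodulated gas of stiffness $\nu$, under any pump waveform, can sustain a higher rate of entanglement growth.

## IX. DISCUSSION AND CONCLUSION

For an unmodulated equilibrium gas, Eqs. (13) and (31) give the limit $\Gamma^2(\Gamma+\kappa)\le3\sqrt3\chi^2/4$. Since $\chi^2$ is proportional to $N$ times the pump intensity, the scalings $N^{1/3}$ in a good cavity and $N^{1/2}$ in a bad one cannot be improved by changing the gas or modulating the pump.

The stiffness bound also applies to hot gases. Consider distinguishable free atoms on the ring at temperature $T$. Their phases are independent and uniform, so $\langle|B|^{2k}\rangle\le k!$. For $\nu^2<2T$, the Golden-Thompson inequality gives

$$\Delta\le T\ln\big\langle e^{\nu^2|B|^2/2T}\big\rangle\le-T\ln(1-\nu^2/2T).$$

By Eq. (13), a growth rate that persists as $N\to\infty$ obeys $\Gamma(\Gamma+\kappa)\le\chi^2/\sqrt{2T}$. Echo sequences in the pump therefore cannot restore the cold-gas gain at high temperature.

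Modulation at $2\mathbf K$ does help. The ratio $\Gamma_*/\Gamma_0$ is $1.15$ for $\kappa=0$ and tends to $1.24$ for large $\kappa$. Equivalently, the same rate needs $35\%$ less pump intensity. The potential (37) was chosen to make the proof simple, but a linear estimate suggests that an optical lattice would give much of the improvement. Treating the atoms as free during the gain time, with $b=\langle B_2\rangle/\sqrt N$ fixed, gives $\ddot B=-2\chi(a-ba^*)$. At $\delta=-2\chi^2/\Gamma^2$ there is then a growing solution with $\Gamma^2(\Gamma+\kappa)=2|b|\chi^2$. This exceeds the unmodulated limit when $|b|>3\sqrt3/8\approx0.65$.

The results have definite limitations. They concern one probe mode, a time-independent atomic Hamiltonian, and a prescribed pump of bounded peak intensity. For a metastable gas, $W$ must be an effective potential without the deep molecular states, since these would make $\Delta$ extensive. The constants in Eqs. (31) and (32) have not been optimized, so for cold gases at moderate gain Eq. (22) may be the more useful bound. Finally, for a general gas we obtain only an upper limit, and its actual gain may be much smaller.

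Within this setting the maximal gain is determined exactly. It is $\Gamma_\nu$ for unmodulated gases of stiffness $\nu$, and its supremum over all equilibrium gases is $\Gamma_*$.

## APPENDIX A: ENTROPY BALANCE

Pure loss acting for a time $t$ maps the identity operator to $e^{2\kappa t}$ times itself, and unitary evolution leaves it fixed. By the Trotter formula, the channel $\Lambda$ taking $\rho(0)$ to $\rho_c(\tau)$ satisfies $\Lambda(\mathbf 1)\le e^{2\kappa\tau}\mathbf 1$.

Let $p_j,|j\rangle$ and $q_k,|k'\rangle$ be the eigenvalues and eigenvectors of these two states. Put $P_{kj}=\langle k'|\Lambda(|j\rangle\langle j|)|k'\rangle$. Then $q_k=\sum_jP_{kj}p_j$, $\sum_kP_{kj}=1$ and $\sum_jP_{kj}\le e^{2\kappa\tau}$. Jensen's inequality gives

$$S(\rho(0))-S(\rho_c)=\sum_{jk}P_{kj}p_j\ln\frac{q_k}{p_j}\le\ln\sum_{jk}P_{kj}q_k\le2\kappa\tau.\tag{A1}$$

This is a case of Holevo's bound on entropy gain [20].

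Next, the products of $|z\rangle$ with the eigenvectors of $\sigma_z$ are unit vectors that resolve the identity. Concavity of $-x\ln x$, applied as for the Wehrl entropy [21], gives

$$S(\rho_c)\le-\int\frac{d^2z}\pi\,Q\ln Q+\int\frac{d^2z}\pi\,Q\,S(\sigma_z).\tag{A2}$$

At fixed $m$ the first term is largest for a Gaussian, where it equals $1+\ln m$. Since $S(\rho(0))\ge S(\rho_A)$, Eq. (18) follows.

## APPENDIX B: REMOVAL OF THE CLIPPING

To compare two dissipative evolutions we double the Hilbert space. Let $\varrho$ be a positive $2\times2$ block operator with all four blocks initially equal to $\rho(0)$. Let it evolve by Eq. (3), with loss operator $a\oplus a$ and the direct sum of the true and clipped Hamiltonians. Its diagonal blocks are $\rho$ and $\rho_c$. At each time, a purification of $\varrho$ is a pair of unit vectors $(\psi,\psi_c)$ that purify these two states.

Define

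$$\zeta(n)=\Big(1-\frac{2(n+1)}L\Big)_+,\qquad D=\|\psi-\zeta\psi_c\|.\tag{B1}$$

The quantity $D^2$ is linear in $\varrho$, and the master equation gives

$$\frac{dD^2}{d\tau}=-2\,\mathrm{Re}\langle\psi-\zeta\psi_c|\mathcal K\psi_c\rangle+2\kappa\|[a,\zeta]\psi_c\|^2,\tag{B2}$$

where

$$\mathcal K=i[F,\zeta]+i\zeta(F-F_c)+\dot\zeta+2\kappa n[\zeta(n-1)-\zeta(n)].$$

By Eq. (B1), each of $1-\zeta$, $\dot\zeta/\Gamma$ and $n[\zeta(n-1)-\zeta(n)]$ lies between $0$ and $\sqrt{2(n+1)/L}$. Also $\|[a,\zeta]\|^2\le2/L$.

The difference $F-F_c$ involves $A=\mathrm{Op}[z-g]$. Since Op is a compression of a multiplication operator, both $A^\dagger A$ and $AA^\dagger$ are bounded by $\mathrm{Op}[|z-g|^2]$, which is diagonal in $n$.

In the state $|n\rangle$, the variable $|z|^2$ has a gamma distribution with mean $k=n+1$ and fourth central moment $3k^2+6k\le9k^2$. On the support of $\zeta$ we have $k<L/2$, and so

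$$|z-g|\le\frac{(|z|^2-L)_+}{2\sqrt L}\le\frac{(|z|^2-k)^2}{4L^{3/2}}.$$

Squaring and averaging shows that $\|\zeta A\|^2$ and $\|\zeta A^\dagger\|^2$ are at most $1/L$.

Together these estimates give $\|\mathcal K\psi_c\|^2\le C(m+\langle|B|^2\rangle_c)/L$. Under the hypothesis of Eq. (20), we therefore have

$$\frac{dD^2}{d\tau}\le2D\vartheta+\vartheta^2,\qquad D(0)\le\vartheta(0),\qquad\vartheta=C\sqrt{Z/L_f}\;e^{\Gamma(\tau_f+\tau)/2}.\tag{B3}$$

The maximum of $D$ on $[0,\tau_f]$ then obeys

$$D_{\max}^2\le\vartheta(0)^2+2D_{\max}\int_0^{\tau_f}\vartheta\,d\tau+\int_0^{\tau_f}\vartheta^2\,d\tau,$$

so that $D_{\max}\le C\sqrt{Z/L_f}\,e^{\Gamma\tau_f}$. Finally, $O$ commutes with $\zeta$ and $0\le\zeta\le1$. Hence $\|O^{1/2}\psi\|\le\|O^{1/2}\psi_c\|+O_{\max}^{1/2}D$, which is Eq. (20).

## REFERENCES

[1] M. G. Moore, O. Zobay, and P. Meystre, Phys. Rev. A **60**, 1491 (1999).

[2] R. Bonifacio and L. De Salvo, Nucl. Instrum. Methods A **341**, 360 (1994); R. Bonifacio, L. De Salvo, L. M. Narducci, and E. J. D'Angelo, Phys. Rev. A **50**, 1716 (1994).

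[3] M. G. Moore and P. Meystre, Phys. Rev. A **59**, R1754 (1999).

[4] N. Piovella, M. Gatelli, and R. Bonifacio, arXiv:cond-mat/0102360.

[5] N. Piovella, M. Cola, and R. Bonifacio, Phys. Rev. A **67**, 013817 (2003); M. M. Cola, M. G. A. Paris, and N. Piovella, Phys. Rev. A **70**, 043809 (2004).

[6] S. Slama, S. Bux, G. Krenz, C. Zimmermann, and Ph. W. Courteille, Phys. Rev. Lett. **98**, 053603 (2007).

[7] P. Kling, E. Giese, C. M. Carmesin, R. Sauerbrey, and W. P. Schleich, arXiv:2103.13260.

[8] W. Ketterle and S. Inouye, Phys. Rev. Lett. **86**, 4203 (2001); M. G. Moore and P. Meystre, Phys. Rev. Lett. **86**, 4199 (2001).

[9] T. Zwettler *et al.*, "Non-equilibrium dynamics of long-range interacting fermions," arXiv:2405.18204; F. Marijanović *et al.*, "Dynamical instabilities of strongly interacting ultracold fermions in an optical cavity," arXiv:2406.13548.

[10] W.-K. Mok *et al.*, arXiv:2406.00722; C. C. Rusconi *et al.*, arXiv:2604.24680.

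[11] T. K. Fowler and P. J. Morrison, Institute for Fusion Studies Report No. 427 (1990); P. Helander and G. G. Plunk, arXiv:2108.12455.

[12] J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972).

[13] D. Bohm, Phys. Rev. **75**, 502 (1949).

[14] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978); T. Sagawa and M. Ueda, Phys. Rev. Lett. **100**, 080403 (2008).

[15] J.-J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).

[16] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).

[17] E. Bianchi, L. Hackl, and N. Yokomizo, J. High Energy Phys. 03 (2018) 025.

[18] M. Lewin, P. T. Nam, and B. Schlein, arXiv:1307.0665.

[19] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and II (Academic Press), Theorems VIII.21, VIII.25 and X.39.

[20] A. S. Holevo, "The entropy gain of infinite-dimensional quantum channels," arXiv:1003.5765.

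[21] A. Wehrl, Rep. Math. Phys. **16**, 353 (1979).
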